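\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Four squares of primes without a sieve]
{The exceptional set for sums of four squares of primes, without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P32, 11P55.}
\keywords{Circle method, exceptional sets, large values.}

\begin{abstract}
Kumchev and Zhao proved that all but $O(N^{11/32})$ of the integers $n \le N$ with $n \equiv 4 \pmod{24}$ are sums of four squares of primes. We give a short proof that needs neither a sieve nor numerical computation. It yields the smaller exponent $1/3+\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

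Put
\[
  \mathcal A = \{ n \in \mathbb N : n \equiv 4 \pmod{24} \}.
\]
Let $\mathcal E$ consist of the members of $\mathcal A$ that are not of the form $p_1^2+p_2^2+p_3^2+p_4^2$, and let $E(N)$ count those up to $N$. The early bounds of Hua \cite{Hua} and Schwarz \cite{Schwarz} for $E(N)$ saved powers of $\log N$. By enlarging the major arcs in the circle method, Liu and Liu \cite{LiuLiu} saved a power of $N$. Work of Wooley \cite{Wool}, of Liu \cite{Liu}, and of Liu, Wooley and Yu \cite{LWY} then led to $E(N) \ll N^{3/8+\epsilon}$. Harman and Kumchev \cite{hk1,hk2} brought in Harman's sieve and reached the exponent $7/20+\epsilon$. With a more elaborate sieve, a new bound for triple exponential sums, and the numerical evaluation of several multiple integrals, Kumchev and Zhao \cite{KZ} obtained
\begin{equation}\label{KZ}
  E(N) \ll N^{11/32}.
\end{equation}

Very recently, Green and Peluse \cite{GP} showed that $\mathcal E$ is finite; they report a related, simultaneous proof by Ding, Li, Liu, Sun and Zhao. This gives a second route to \eqref{KZ}, but it goes through deeper results. The argument in \cite{GP} uses a Gowers norm estimate for the primes that rests on the quasipolynomial inverse theorem for the $U^3$-norm. It also uses Brun's sieve and an asymptotic formula for sums of four squares in progressions, which comes from Kloosterman's method or from modular forms. Our aim is to show that \eqref{KZ}, and a little more, has a short proof within the classical circle method.

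\begin{theorem}\label{theorem}
  For every fixed $\epsilon>0$, one has $E(N) \ll N^{1/3+\epsilon}$. In particular, \eqref{KZ} holds.
\end{theorem}

We quote three standard results: the major arc formula for four squares of primes, Ghosh's bound for quadratic sums over primes, and the usual approximation to a quadratic Weyl sum. All three predate the use of sieves in this problem, and any power saving would do in place of Ghosh's. The remaining ingredient is an elementary large values estimate, Proposition~\ref{prop} below, which holds for sums with arbitrary coefficients. It replaces both the sieve construction and the Type I, Type II and triple sum estimates of \cite{KZ}. Unlike the arguments in \cite{GP,KZ}, the proof also gives the expected asymptotic formula for the number of representations, outside a set of the same size; see \eqref{asymp}.

Several ideas are borrowed. The exponential sum over the exceptions and the mean value \eqref{wooley} are Wooley's \cite{Wool}. Bourgain \cite{Bour} bounded the large values of quadratic sums by combining duality, in the manner of Hal\'asz and Montgomery, with a divisor estimate akin to \eqref{Kcoset}; see also Br\"udern \cite{Brud}. The use of the trace of the cube of a Gram matrix comes from the work of Guth and Maynard \cite{GM} on Dirichlet polynomials. Here that trace leads to a count of triples of fractions with sum zero, Lemma~\ref{count}, which is similar in spirit to the bounds of Bloom and Maynard \cite{BM} for additive relations among rationals.

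\begin{notation}
  A bound involving $\epsilon$ is asserted for every fixed $\epsilon>0$, with an implied constant that may depend on $\epsilon$. We write $p$ for a prime, $\tau$ for the divisor function, $e(x)=\exp(2\pi ix)$, and $\mathbb T=\mathbb R/\mathbb Z$. Vertical bars denote the cardinality of a set of integers and the measure of a subset of $\mathbb T$. For $x \in \mathbb Q/\mathbb Z$, we let $q(x)$ be the denominator of $x$ in lowest terms, that is, its order in this group.
\end{notation}

\section{Outline of the proof}
\label{sec.outline}

Fix $\delta$ with $0<\delta\le 1/100$, let $N$ be large in terms of $\delta$, and put
\[
  P=N^{1/2}, \qquad L=\log P, \qquad f(\alpha)=\sum_{m \le P} c_m e(\alpha m^2),
\]
where $c_m=\log m$ if $m$ is prime and $c_m=0$ otherwise. For $n \le N$, we have
\[
  R(n) := \sum_{p_1^2+\dots+p_4^2=n} (\log p_1)\cdots(\log p_4) = \int_{\mathbb T} f(\alpha)^4e(-n\alpha)\,d\alpha.
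\]
The known results recalled in \S\ref{majorarcs} provide a partition of $\mathbb T$ into major arcs $\mathfrak M$ and minor arcs $\mathfrak m$ with two properties. First, for $n \in \mathcal A \cap (N/2,N]$,
\begin{equation}\label{major}
  \int_{\mathfrak M} f(\alpha)^4e(-n\alpha)\,d\alpha = \frac{\pi^2}{16}\mathfrak S(n)n+O(NL^{-1}), \qquad \mathfrak S(n)\gg 1,
\end{equation}
where $\mathfrak S(n)$ is the singular series. Second,
\begin{equation}\label{minor}
  \sup_{\alpha \in \mathfrak m}|f(\alpha)| \le P^{12/13}.
\end{equation}

Let $\mathcal Z$ be the set of $n \in \mathcal A\cap(N/2,N]$ for which
\[
  \bigg| \int_{\mathfrak m} f(\alpha)^4e(-n\alpha)\,d\alpha \bigg| > NL^{-1},
\]
and write $Z=|\mathcal Z|$. Every other $n \in \mathcal A\cap(N/2,N]$ satisfies
\begin{equation}\label{asymp}
  R(n)=\frac{\pi^2}{16}\mathfrak S(n)n+O(NL^{-1}),
\end{equation}
and hence lies outside $\mathcal E$. We shall prove that
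\begin{equation}\label{goal}
  Z < P^{2/3+4\delta}=N^{1/3+2\delta}.
\end{equation}
Summing over dyadic ranges then gives the theorem. The choice $\delta=1/192$ gives \eqref{KZ}.

For suitable complex numbers $\eta_n$ of modulus $1$, the sum
\[
  K(\alpha)=\sum_{n \in \mathcal Z}\eta_n e(-n\alpha)
\]
satisfies
\begin{equation}\label{start}
  ZP^2L^{-1} \le \int_{\mathfrak m} \big|f(\alpha)^4K(\alpha)\big|\,d\alpha.
\end{equation}
The fourth moment of $f$ is $O(P^{2+\epsilon})$, so the right side is $O(ZP^{2+\epsilon})$, and we need only save a small power of $P$. Familiar arguments do this where $|K| \le ZP^{-\delta}$ or $|f| \le P^{5/6+\delta}$. The next result deals with the points where both sums are large.

\begin{proposition}\label{prop}
  Suppose that $Z \ge P^{2/3}$, $1 \le V \le P^{1/6}$ and $W \ge 1$, and let
  \[
    \mathcal B=\big\{ \alpha \in \mathbb T : |f(\alpha)| \ge P/V, \ |K(\alpha)| \ge Z/W \big\}.
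  \]
  Then
  \[
    |\mathcal B| \ll P^{-2+\epsilon}\big( V^{7/2}W^{3/2}+V^6P^{-1/3} \big).
  \]
\end{proposition}

The fourth moment alone gives $|\mathcal B| \ll P^{-2+\epsilon}V^4$, and the saving comes from the exponent $7/2$. We prove the proposition in \S\ref{sec.expsums} and \S\ref{sec.large}. Those sections use nothing about $f$ and $K$ except that $|c_m| \le L$, $|\eta_n| \le 1$ and $\mathcal Z \subseteq [1,P^2]$.

\section{Exponential sum estimates}
\label{sec.expsums}

From now on, $Q=\frac12P^{2/3}$. Let $r(h)$ be the number of solutions of $l^2-m^2=h$ in positive integers $l,m \le P$. Then $r(h)=0$ for $|h| \ge P^2$, and factoring $l^2-m^2$ shows that
\begin{equation}\label{divisor}
  r(0) \le P, \qquad r(h) \le \tau(|h|) \ll P^{\epsilon} \quad (0<|h|<P^2).
\end{equation}

\begin{lemma}\label{means}
  Uniformly for $\theta \in \mathbb T$, one has
  \begin{align}
    \int_{\mathbb T}|f(\alpha)|^4\,d\alpha &\ll P^{2+\epsilon}, \label{hua}\\
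    \int_{\mathbb T}|f(\alpha)K(\alpha)|^2\,d\alpha &\ll P^{\epsilon}(PZ+Z^2), \label{wooley}\\
    \sum_{a=1}^d |f(\theta+a/d)|^2 &\ll P^{2+\epsilon} \qquad (1 \le d \le P), \label{fcoset}\\
    \sum_{d \le Q}\frac1d\sum_{a=1}^d |K(\theta+a/d)|^2 &\ll QZ+P^{\epsilon}Z^2. \label{Kcoset}
  \end{align}
\end{lemma}

\begin{proof}
  By orthogonality, the four left sides are at most
  \[
    L^4\sum_h r(h)^2, \qquad L^2\sum_{n,n' \in \mathcal Z} r(n-n'), \qquad L^2d\sum_{h \equiv 0 \ (\mathrm{mod}\ d)} r(h), \qquad
    \sum_{n,n' \in \mathcal Z}\ \sum_{\substack{d \le Q\\ d \mid n-n'}}1,
  \]
  respectively. Separate the terms with $h=0$ or $n=n'$, and apply \eqref{divisor}.
\end{proof}

We also need to know where the Weyl sum
\[
  g(\alpha)=\sum_{m \le P} w_me(\alpha m^2), \qquad w_m=m/P,
\]
can be large. The weights are chosen so that, near a rational point, $g$ decays like
\[
  v(\beta)=(1+P^2|\beta|)^{-1}.
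\]

\begin{lemma}\label{weyl}
  There is an absolute constant $C$ with the following property. If $|g(\alpha)|>CP^{2/3}$, then $\alpha=x+\beta$ in $\mathbb T$ for some $x \in \mathbb Q/\mathbb Z$ and $\beta \in \mathbb R$ such that
  \[
    q(x) \le Q, \qquad q(x)|\beta| \le QP^{-2}, \qquad g(\alpha) \ll Pq(x)^{-1/2}v(\beta).
  \]
\end{lemma}

\begin{proof}
  By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q \le P$ and $q|\beta| \le P^{-1}$. By \cite[Theorems 4.1 and 4.2]{Vaughan}, the Gauss sum $S(q,a)=\sum_{m=1}^q e(am^2/q)$ is $O(q^{1/2})$, and
  \[
    \sum_{m \le X}e(\alpha m^2)=\frac{S(q,a)}q\int_0^X e(\beta t^2)\,dt+O\big( q^{1/2+\epsilon}(1+X^2|\beta|)^{1/2} \big).
  \]
  For $0 \le X \le P$ the error is $O(P^{1/2+\epsilon})$, so partial summation gives
  \[
    g(\alpha)=\frac{S(q,a)}{qP}\int_0^P te(\beta t^2)\,dt+O(P^{1/2+\epsilon}).
  \]
  The last integral equals $\frac12\int_0^{P^2}e(\beta u)\,du \ll P^2v(\beta)$. Hence
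  \[
    |g(\alpha)| \le C_0\big( Pq^{-1/2}v(\beta)+P^{2/3} \big)
  \]
  with an absolute constant $C_0$. Take $C=3C_0$. If $|g(\alpha)|>CP^{2/3}$, then $Pq^{-1/2}v(\beta)>2P^{2/3}$. This gives the stated bound for $g(\alpha)$, and also $q(1+P^2|\beta|) \le qv(\beta)^{-2} \le Q$.
\end{proof}

\section{Large values}
\label{sec.large}

Throughout this section, we assume the hypotheses of Proposition \ref{prop}. We begin by counting the fractions in a translate of $\mathcal B$. For $\theta \in \mathbb T$, let
\[
  \mathcal F(\theta)=\big\{ y \in \mathbb Q/\mathbb Z : q(y) \le Q, \ \theta+y \in \mathcal B \big\}.
\]

\begin{lemma}\label{count}
  Uniformly for $\theta \in \mathbb T$ and for $x \in \mathbb Q/\mathbb Z$ with $q(x) \le Q$, one has
  \begin{align}
    \sum_{y \in \mathcal F(\theta)} \frac1{q(y)} &\ll P^{\epsilon}W^2, \label{count1}\\
    \sum_{y \in \mathcal F(\theta)} \frac1{\sqrt{q(y)q(y-x)}} &\ll \frac{P^{\epsilon}VW}{\sqrt{q(x)}}. \label{count2}
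  \end{align}
\end{lemma}

\begin{proof}
  Let $\nu_d(\theta)$ be the number of $a$ modulo $d$ with $\theta+a/d \in \mathcal B$. Since $Z \ge Q$, the definition of $\mathcal B$ and the bounds \eqref{fcoset} and \eqref{Kcoset} give, uniformly in $\theta$,
  \begin{equation}\label{nu}
    \nu_d(\theta) \ll P^{\epsilon}V^2 \quad (d \le Q), \qquad\quad \sum_{d \le Q}\frac{\nu_d(\theta)}d \ll P^{\epsilon}W^2.
  \end{equation}
  The second of these implies \eqref{count1}.

  To prove \eqref{count2}, take $y \in \mathcal F(\theta)$ and write
  \[
    q(y)=ds, \qquad q(y-x)=dt, \qquad (s,t)=1.
  \]
  Each of $q(y)$ and $q(y-x)$ divides $q(x)$ times the other, so $s$ and $t$ divide $q(x)$. Also, $q(x)$ divides their least common multiple $dst$. Therefore
  \[
    q(x)=stk \quad \text{for some } k \mid d.
  \]
  Choose an integer $j=j(s,t)$ with $j \equiv 1 \pmod s$ and $j \equiv 0 \pmod t$. In $\mathbb Q/\mathbb Z$ we then have
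  \[
    d(y-jx)=d(1-j)y+dj(y-x)=0,
  \]
  so $y=jx+a/d$ for some $a$. It follows that at most $\nu_d(\theta+jx)$ elements $y$ give rise to a given triple $s,t,d$. The left side of \eqref{count2} is thus at most
  \[
    \sum_{\substack{stk=q(x)\\ (s,t)=1}} \frac1{\sqrt{st}} \sum_{\substack{d \le Q\\ k \mid d}} \frac{\nu_d(\theta+jx)}d.
  \]
  By the two bounds in \eqref{nu}, the inner sum is
  \[
    \ll P^{\epsilon}\min(V^2/k,\,W^2) \le P^{\epsilon}VWk^{-1/2}.
  \]
  There are $O(P^{\epsilon})$ factorizations $q(x)=stk$, and \eqref{count2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
  We compare lower and upper bounds for
  \[
    T=\int_{\mathcal B^3} \big| g(\alpha_1-\alpha_0)\,g(\alpha_2-\alpha_0)\,g(\alpha_2-\alpha_1) \big| \,d\alpha_0\,d\alpha_1\,d\alpha_2.
  \]
  The integrand is symmetric in the three variables, because $|g|$ is even.

  \smallskip
  \noindent{\sl Step 1: The lower bound.} Put $b(h)=\int_{\mathcal B}e(\alpha h)\,d\alpha$, and let $G$ be the Hermitian matrix with entries
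  \[
    G_{lm}=\sqrt{w_lw_m}\;b(l^2-m^2) \qquad (1 \le l,m \le P).
  \]
  It is positive semidefinite, since
  \[
    \sum_{l,m}G_{lm}\xi_l\overline{\xi_m}=\int_{\mathcal B}\bigg| \sum_{m \le P}\sqrt{w_m}\,\xi_me(\alpha m^2) \bigg|^2d\alpha.
  \]
  For $\xi_m=c_m/\sqrt{w_m}$, this form equals $\int_{\mathcal B}|f|^2 \ge P^2V^{-2}|\mathcal B|$, while $\sum_m|\xi_m|^2 \ll PL^3$. The largest eigenvalue $\lambda$ of $G$ therefore satisfies $\lambda \gg PL^{-3}V^{-2}|\mathcal B|$. On the other hand, summing under the integral sign, we find that
  \[
    \operatorname{tr}G^3=\sum_{k,l,m}G_{kl}G_{lm}G_{mk}
    =\int_{\mathcal B^3} g(\alpha_0-\alpha_2)g(\alpha_1-\alpha_0)g(\alpha_2-\alpha_1)\,d\alpha_0\,d\alpha_1\,d\alpha_2.
  \]
  As no eigenvalue is negative, $\lambda^3 \le \operatorname{tr}G^3 \le T$. Hence
  \begin{equation}\label{lower}
    T \gg P^{3-\epsilon}V^{-6}|\mathcal B|^3.
  \end{equation}

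  \smallskip
  \noindent{\sl Step 2: Triples with a small factor.} Let $T_1$ be the contribution to $T$ from the triples for which at least one of the three factors has modulus at most $CP^{2/3}$. By \eqref{hua}, we have $|\mathcal B| \ll P^{-2+\epsilon}V^4 \ll P^{-1}$. So \eqref{divisor} and Bessel's inequality give
  \[
    \int_{\mathcal B^2}|g(\alpha_1-\alpha_0)|^2\,d\alpha_0\,d\alpha_1 \le \sum_h r(h)|b(h)|^2 \ll P|\mathcal B|^2+P^{\epsilon}|\mathcal B| \ll P^{\epsilon}|\mathcal B|.
  \]
  By symmetry and Cauchy's inequality, it follows that
  \begin{equation}\label{T1}
    T_1 \le 3CP^{2/3}\int_{\mathcal B}\bigg( \int_{\mathcal B}|g(\alpha_1-\alpha_0)|\,d\alpha_1 \bigg)^2d\alpha_0 \ll P^{2/3+\epsilon}|\mathcal B|^2.
  \end{equation}

  \smallskip
  \noindent{\sl Step 3: Triples with three large factors.} Let $T_2=T-T_1$. For a triple contributing to $T_2$, Lemma~\ref{weyl} gives representations
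  \[
    \alpha_1-\alpha_0=x+\beta_1, \qquad \alpha_2-\alpha_0=y+\beta_2, \qquad \alpha_2-\alpha_1=z+\beta_3.
  \]
  Put $D=q(x)q(y)q(z)$. The fraction $y-x-z$ is an integer multiple of $1/D$, and it is congruent to $\beta_1-\beta_2+\beta_3$ modulo $1$. Since
  \[
    D\big( |\beta_1|+|\beta_2|+|\beta_3| \big) \le 3Q^3P^{-2}<1,
  \]
  we must have $z=y-x$. Moreover, $x \in \mathcal F(\alpha_0+\beta_1)$ and $y \in \mathcal F(\alpha_0+\beta_2)$, because $\alpha_1$ and $\alpha_2$ lie in $\mathcal B$. Using the bound for $g$ in Lemma \ref{weyl}, together with $v(\beta_3) \le 1$, we obtain
  \[
    T_2 \ll P^3\int_{\mathcal B}\int_{-1}^1\int_{-1}^1 \sum_{x \in \mathcal F(\alpha_0+\beta_1)}\ \sum_{y \in \mathcal F(\alpha_0+\beta_2)}
    \frac{v(\beta_1)v(\beta_2)}{\sqrt{q(x)q(y)q(y-x)}}\,d\beta_1\,d\beta_2\,d\alpha_0.
  \]
  We sum over $y$ by \eqref{count2}, and then over $x$ by \eqref{count1}. Since $\int_{-1}^1v(\beta)\,d\beta \ll P^{-2}L$, this yields
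  \begin{equation}\label{T2}
    T_2 \ll P^{-1+\epsilon}VW^3|\mathcal B|.
  \end{equation}

  \smallskip
  Together, \eqref{lower}, \eqref{T1} and \eqref{T2} show that
  \[
    |\mathcal B|^3 \ll P^{-7/3+\epsilon}V^6|\mathcal B|^2+P^{-4+\epsilon}V^7W^3|\mathcal B|.
  \]
  According as the first or the second term is the larger, $|\mathcal B| \ll P^{-7/3+\epsilon}V^6$ or $|\mathcal B| \ll P^{-2+\epsilon}V^{7/2}W^{3/2}$.
\end{proof}

\section{The proof of Theorem \ref{theorem}}

It remains to justify \eqref{major} and \eqref{minor}, and to deduce \eqref{goal}.

\subsection{The major arcs}
\label{majorarcs}

The singular series is
\[
  \mathfrak S(n)=\sum_{q=1}^{\infty}\ \sum_{\substack{1 \le a \le q\\ (a,q)=1}}
  \bigg( \frac1{\phi(q)}\sum_{\substack{1 \le m \le q\\ (m,q)=1}}e(am^2/q) \bigg)^4e(-an/q),
\]
where $\phi$ is Euler's function. We use the major arc formula of Liu \cite{Liu} and of Liu and L\"u \cite[Lemma 2.1]{LiuLu} in the following form.

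\begin{lemma}\label{liu}
  For large $N$, there is a finite union of arcs $\mathfrak M \subset \mathbb T$ such that \eqref{major} holds uniformly for $n \in \mathcal A\cap(N/2,N]$, and such that $\mathfrak M$ contains every $\alpha$ satisfying
  \[
    |q\alpha-a| \le P^{-5/3}
  \]
  for some coprime integers $a,q$ with $1 \le q \le P^{1/3}$.
\end{lemma}

Indeed, the major arcs in \cite{LiuLu} are given by $q \le N^{1/5-\epsilon}$ and $|q\alpha-a| \le \Delta$, where $\epsilon$ is small and $\Delta \asymp N^{-4/5-\epsilon}L^{14}$. They contain the arcs above, since $P^{1/3}=N^{1/6}$ and $P^{-5/3}=N^{-5/6}$.

Put $\mathfrak m=\mathbb T \setminus \mathfrak M$. Ghosh \cite[Theorem 2]{Ghosh} proved that
\[
  f(\alpha) \ll P^{1+\epsilon}\big( q^{-1}+P^{-1/2}+qP^{-2} \big)^{1/4}
\]
whenever $(a,q)=1$ and $|\alpha-a/q|<q^{-2}$. (His sum also includes the higher prime powers, which contribute $O(P^{1/2+\epsilon})$.) By Dirichlet's theorem, each $\alpha$ has such an approximation with $q \le P^{5/3}$ and $|q\alpha-a|<P^{-5/3}$. If $\alpha \in \mathfrak m$, then $q>P^{1/3}$, so $f(\alpha) \ll P^{11/12+\epsilon}$. This gives \eqref{minor} for large $N$.

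\subsection{The minor arcs}
\label{minorarcs}

Suppose that \eqref{goal} fails, so that $Z \ge P^{2/3+4\delta}$. We cover $\mathfrak m$ by three sets and show that each contributes $O(ZP^{2-\delta+\epsilon})$ to the integral in \eqref{start}.

\smallskip
\noindent{\sl Case 1:} $|K(\alpha)| \le ZP^{-\delta}$. The claim follows at once from \eqref{hua}.

\smallskip
\noindent{\sl Case 2:} $|f(\alpha)| \le P^{5/6+\delta}$. By Cauchy's inequality, \eqref{hua} and \eqref{wooley}, the contribution is at most
\[
  P^{5/6+\delta}\bigg( \int_{\mathbb T}|f|^4 \bigg)^{1/2}\bigg( \int_{\mathbb T}|fK|^2 \bigg)^{1/2}
  \ll ZP^{11/6+\delta+\epsilon}(1+P/Z)^{1/2} \ll ZP^{2-\delta+\epsilon}.
\]

\smallskip
\noindent{\sl Case 3:} $|K(\alpha)|>ZP^{-\delta}$ and $|f(\alpha)|>P^{5/6+\delta}$. By \eqref{minor}, these points of $\mathfrak m$ fall into $O(L)$ sets, on each of which
\[
  P/V \le |f(\alpha)|<2P/V \quad \text{for some fixed $V$ with} \quad P^{1/13} \le V \le P^{1/6-\delta}.
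\]
We bound the measure of such a set by Proposition \ref{prop} with $W=P^{\delta}$. Since $|K| \le Z$, its contribution is
\[
  \ll ZP^{2+\epsilon}\big( V^{-1/2}P^{3\delta/2}+V^2P^{-1/3} \big)
  \ll ZP^{2+\epsilon}\big( P^{3\delta/2-1/26}+P^{-2\delta} \big) \ll ZP^{2-\delta+\epsilon},
\]
where the last step uses $\delta \le 1/100$.

\smallskip
Inserting these bounds in \eqref{start} with $\epsilon=\delta/2$, we get $L^{-1} \ll P^{-\delta/2}$, which is false for large $N$. Hence \eqref{goal} holds, and Theorem \ref{theorem} follows. \qed

\end{document}
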